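\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Eo}{\mathrm{End}^{0}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Matr}{\mathrm{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tp}{{}^{t}}
\newcommand{\Qed}{\unskip\nolinebreak\hfill\hbox{\quad $\square$}}
\newcommand{\numb}{\par\bigskip\noindent\refstepcounter{section}%
  \textbf{\thesection.}\quad}
\newcommand{\named}[1]{\par\bigskip\noindent\refstepcounter{section}%
  \textbf{\thesection.~#1.}\quad}
\newcommand{\Proof}{\par\medskip\noindent\textbf{Proof.}\ }

\begin{document}
\begin{center}
{\bfseries\Large Weil classes and powers of divisor classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\named{Introduction}\label{intro}%
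Let $X$ be a complex abelian variety of dimension $g\geq 1$, and let
$\calD(X)\subseteq\HH^*(X,\Q)$ be the $\Q$-algebra generated by the classes of
divisors. Its elements, the \textsl{decomposable} classes, are Hodge classes; a
Hodge class outside $\calD(X)$ is \textsl{exceptional}. Mumford found
exceptional classes on a fourfold of CM-type (see \cite{Pohl}), and Weil
\cite{Weil} traced them to the action of an imaginary quadratic field. His
construction applies to any subfield $F\subseteq\Eo(X)$ containing the identity
of $X$, and produces the space of \textsl{Weil classes}
$$W_F=\bigwedge\nolimits^r_F\HH^1(X,\Q)\subseteq\HH^r(X,\Q),
\qquad r=2g/[F:\Q].$$
Moonen and Zarhin \cite{MZ} took up two questions about this space.
\begin{itemize}
\item[\textbf{Q1:}] When are its elements Hodge classes?
\item[\textbf{Q2:}] When are they decomposable?
\end{itemize}

The first is settled by reading off Hodge types. The answer to the second,
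\cite[Criterion~13]{MZ}, is their main theorem. To prove it they determine, type
by type, the algebra generated by the Rosati-symmetric endomorphisms, and then
the algebraic group that fixes all divisor classes, with its center and its
components. Classical invariant theory, applied as in Murty \cite{Murty} and
Hazama \cite{Haz}, shows that the invariants of this group are exactly
$\calD(X)$, and it remains to compute the action on $W_F$. One can organize this
more uniformly with Milne's theorem on the Lefschetz group
\cite[Thm.~3.2]{Milne}, but that theorem again rests on the invariant theory of
the symplectic, orthogonal and general linear groups.

In this note we answer Q2 without algebraic groups and without invariant theory.
Over $\C$, a Weil class is a sum of volume forms, one on each eigenspace of $F$.
Such a volume form is a polynomial in divisor classes exactly when some linear
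combination of divisor classes is non-degenerate on the eigenspace
(Lemma~\ref{key}). This turns Q2 into the question of which vector spaces carry
a perfect pairing with a prescribed symmetry (Lemma~\ref{pairings}). We quote
two textbook results, both of which the earlier approaches need as well: the
description of the N\'eron--Severi group by symmetric endomorphisms, and
Albert's classification.

One line of \cite[Criterion~13]{MZ} has to be corrected. For proper powers of a
simple abelian variety of type~III, the parity condition given there is
sufficient for the Weil classes to be exceptional, but Example~\ref{example}
shows that it is not necessary. Criterion~\ref{main} gives the necessary and
sufficient condition in this case, and contains all the other assertions of the
original criterion. References to \cite{MZ} are to the arXiv version.

\numb\label{forms}%
Put $H=\HH_1(X,\Q)$. We regard cohomology classes as alternating forms on $H$,
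or on $H_\C=H\otimes\C$, so that the cup product is the exterior product. In
these terms the inclusion of $W_F$ in $\HH^r(X,\Q)$ is defined as follows: $W_F$
consists of the forms $\Tr_{F/\Q}\circ\delta$, where $\delta\colon H^r\to F$ is
alternating and $F$-multilinear.

Let $\sigma$ run through the embeddings $F\to\C$, and let
$p_\sigma\in F\otimes\C=\prod_\sigma\C$ be the corresponding idempotents. Then
$H_\C$ is the direct sum of the eigenspaces $H_\sigma=p_\sigma H_\C$, each of
dimension $r$. Pulling back the $r$-forms on $H_\sigma$ by $p_\sigma$ we get a
line $L_\sigma\subseteq\HH^r(X,\C)$, and these lines are linearly independent.
For $\delta\neq0$, the $\C$-multilinear extension of $\sigma\circ\delta$ is a
non-zero element of $L_\sigma$. Since $\Tr_{F/\Q}=\sum_\sigma\sigma$, every
non-zero $w\in W_F$ therefore has the shape
\begin{equation}\label{eq:w}
w=\sum_\sigma w_\sigma,\qquad 0\neq w_\sigma\in L_\sigma
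\quad\mbox{for all }\sigma .
\end{equation}
In particular, $w$ has non-zero restriction to each $H_\sigma$.

Let $n_\sigma$ be the dimension of the $\sigma$-eigenspace of $F$ in the tangent
space of $X$. The line $L_\sigma$ has Hodge type $(n_\sigma,n_{\bar\sigma})$, so
(\ref{eq:w}) answers Q1. This is the usual argument; see
\cite[Prop.~4.4]{Del} and \cite[\S\S3--4]{MZ}.

\named{Criterion}\label{hodge}%
\textsl{A non-zero element of $W_F$ is a Hodge class if and only if
$n_\sigma=n_{\bar\sigma}$ for every $\sigma$.}

\numb\label{divisors}%
Write $A=\Eo(X)$ and $A_\C=A\otimes\C$. Fix a polarization, with Riemann form
$\varphi$ and Rosati involution $\dagger$, and extend both $\C$-linearly. Thus
$\varphi(ax,y)=\varphi(x,a^\dagger y)$ for $a\in A_\C$. The rational divisor
classes are the forms
$$\varphi_s(x,y)=\varphi(x,sy)$$
with $s\in A$ and $s^\dagger=s$; see \cite[\S\S20--21]{Mum}. Their complex span
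is therefore
$$N=\{\varphi_s\mid s\in A_\C,\ s^\dagger=s\}\subseteq\HH^2(X,\C).$$
It is stable under pull-back by any $a\in A_\C$, because
\begin{equation}\label{eq:pull}
a^*\varphi_s=\varphi_{a^\dagger sa}.
\end{equation}

\named{Lemma}\label{key}%
{\slshape The following conditions are equivalent.
\begin{itemize}
\item[\textup{(i)}] Some non-zero class in $W_F$ is decomposable.
\item[\textup{(ii)}] For each $\sigma$ there is an $\omega\in N$ whose
restriction to $H_\sigma$ is non-degenerate.
\item[\textup{(iii)}] Every class in $W_F$ is decomposable.
\end{itemize}}

\Proof Recall that an alternating $2$-form $\omega$ on a space of dimension $r$
is non-degenerate if and only if $r$ is even and $\omega^{r/2}\neq0$.

Suppose $0\neq w\in W_F$ is decomposable. Then $r$ is even, and $w$ is a
homogeneous polynomial of degree $r/2$ in divisor classes. These commute, and in
characteristic zero every homogeneous polynomial is a linear combination of
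powers of linear forms. So $w=\sum_j c_j\,\omega_j^{r/2}$ with $c_j\in\C$ and
$\omega_j\in N$. Given $\sigma$, the restriction of $w$ to $H_\sigma$ is
non-zero, hence so is that of some $\omega_j^{r/2}$. This proves (ii).

Suppose $\omega\in N$ is non-degenerate on $H_\sigma$. Then
$(p_\sigma^*\omega)^{r/2}$ spans $L_\sigma$, and $p_\sigma^*\omega\in N$ by
(\ref{eq:pull}). If this holds for every $\sigma$, then (\ref{eq:w}) gives
$W_F\subseteq(\calD(X)\otimes\C)\cap\HH^*(X,\Q)=\calD(X)$. Thus (ii) implies
(iii). Finally, (iii) implies (i) because $W_F\neq0$. \Qed

\named{Remark}%
Both steps have precedents in examples. For the square of a general abelian
variety and an imaginary quadratic field, van Geemen \cite[Lemma~3.3]{vG} spans
the two lines $L_\sigma$ by powers of complex divisor classes; see also
\cite{vGV} for decomposable Weil classes on the square of an abelian variety of
Weil type. In the other direction, comparing eigenspaces for $F^*$ is the
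familiar way to distinguish the classes of \cite{Weil} from a power of the
polarization; compare \cite[\S2.2]{vG}.

\numb\label{reduction}%
The problem is invariant under isogeny, so let $X=X_1\times\cdots\times X_t$,
where the $X_i$ are powers of pairwise non-isogenous simple abelian varieties.
Then $A=\prod\Eo(X_i)$, and $H_\sigma$ is the direct sum of the
$\sigma$-eigenspaces belonging to the $X_i$. Taking a product polarization, we
see that the elements of $N$ are the orthogonal sums of the corresponding forms
for the $X_i$. Hence condition (ii) of Lemma~\ref{key} holds for $X$ if and only
if it holds for every $X_i$. This recovers the reduction in \cite[\S7]{MZ}.

\numb\label{albert}%
Now let $X=Y^m$ with $Y$ simple, equipped with the $m$-fold product of a
polarization of $Y$. The division algebra $D=\Eo(Y)$ has dimension $d^2$ over
its center $E$, and $A=\Matr_m(D)$. Put $n=md$, and let $\tau$ run through the
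embeddings $E\to\C$.

Albert's classification \cite[\S21, Thm.~2]{Mum} says the following. The field
$E$ is totally real in types I, II and III, and a CM-field in type IV. The
algebra $D\otimes\R$ is a product of copies of $\R$, $\Matr_2(\R)$, Hamilton's
quaternions, or $\Matr_d(\C)$, respectively, in such a way that the Rosati
involution is conjugate transposition on each factor. Passing to $m\times m$
matrices and complexifying, we obtain
\begin{equation}\label{eq:albert}
A_\C=\prod_\tau\Matr_n(\C),\qquad
(a^\dagger)_\tau=J^{-1}\,\tp a_{\bar\tau}\,J,\qquad \tp J=\varepsilon J,
\end{equation}
where $E$ maps to the scalars in the $\tau$-th factor by $\tau$. In types I, II
and IV we have $J=1$ and $\varepsilon=1$. In type III we have $\varepsilon=-1$,
and $J$ consists of $m$ diagonal blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. (Quaternion
conjugation becomes the adjugate of $2\times2$ matrices. In type IV, a factor
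$\Matr_n(\C)$ of $A\otimes\R$ maps to the factors $\tau$ and $\bar\tau$ of
$A_\C$ by $a\mapsto(a,\bar a)$.)

Let $U_{\sigma,\tau}\subseteq\C^n$ be the image of the idempotent matrix
$(p_\sigma)_\tau$, and put
$$\mu_{\sigma,\tau}=\dim U_{\sigma,\tau}.$$
In other words, $\mu_{\sigma,\tau}$ is the multiplicity of $\sigma$ in the
representation $F\to A\otimes_{E,\tau}\C=\Matr_n(\C)$. Every eigenspace of $E$
in $H_\C$ has dimension $\dim_EH$, so the $A_\C$-module $H_\C$ contains each of
the simple modules $\C^n$ the same number of times, namely $k=(\dim_EH)/n$.
Therefore
\begin{equation}\label{eq:H}
H_\C\cong\bigoplus_\tau(\C^n)^{\oplus k},\qquad
H_\sigma\cong\bigoplus_\tau U_{\sigma,\tau}^{\oplus k}.
\end{equation}

\named{Lemma}\label{pairings}%
{\slshape Fix $\sigma$. In types I and II there is always an $\omega\in N$ that
is non-degenerate on $H_\sigma$. In type III there is one if and only if
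$\mu_{\sigma,\tau}$ is even for all $\tau$. In type IV there is one if and only
if $\mu_{\sigma,\tau}=\mu_{\sigma,\bar\tau}$ for all $\tau$.}

\Proof We drop the index $\sigma$ from $p$, $U$ and $\mu$. For $s\in A_\C$ put
$b_\tau=Js_\tau$. By (\ref{eq:albert}), the condition $s^\dagger=s$ reads
\begin{equation}\label{eq:sym}
\tp b_{\bar\tau}=\varepsilon\,b_\tau\qquad\mbox{for all }\tau.
\end{equation}
By (\ref{eq:pull}), the rank of $\varphi_s$ on $H_\sigma$ is the rank of the
endomorphism $p^\dagger sp$ of $H_\C$. By (\ref{eq:albert}) and (\ref{eq:H})
this equals $k\sum_\tau\rk(\tp p_{\bar\tau}\,b_\tau\,p_\tau)$. The $\tau$-th
term of the sum is the rank of the pairing
$$U_{\bar\tau}\times U_\tau\longrightarrow\C,\qquad
(u,v)\longmapsto\tp u\,b_\tau\,v,$$
and is at most $\min(\mu_{\bar\tau},\mu_\tau)$. As
$\dim H_\sigma=k\sum_\tau\mu_\tau=k\sum_\tau\mu_{\bar\tau}$, the form
$\varphi_s$ is non-degenerate on $H_\sigma$ if and only if all these pairings
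are perfect. Moreover, every family of pairings
$U_{\bar\tau}\times U_\tau\to\C$ with the symmetry (\ref{eq:sym}) comes from
some $s$: extend them to $\C^n\times\C^n$ by means of the projections
$p_{\bar\tau}$ and $p_\tau$.

In types I and II we have $\bar\tau=\tau$, and we need a non-degenerate
symmetric form on each $U_\tau$. This always exists. In type III we need a
non-degenerate alternating form on each $U_\tau$, which exists exactly when
$\mu_\tau$ is even. In type IV we have $\bar\tau\neq\tau$, and for each pair
$\{\tau,\bar\tau\}$ we need one perfect pairing between $U_{\bar\tau}$ and
$U_\tau$. This exists exactly when $\mu_{\bar\tau}=\mu_\tau$. \Qed

\numb
It remains to express these conditions in the terms of \cite{MZ}. In type IV,
let $E_0$ and $E_-$ be the sets of $\alpha\in E$ with $\bar\alpha=\alpha$ and
$\bar\alpha=-\alpha$, respectively. Define $\theta\colon E_-\to F$ by letting
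$\theta(\alpha)$ be the trace of $\alpha$ on the $F$-vector space $H$, or
equivalently on its dual $\HH^1(X,\Q)$.

\named{Criterion}\label{main}%
{\slshape Let $X$ be isogenous to $Y^m$, with $Y$ simple. Then
$W_F\cap\calD(X)=0$ in the four cases below, and $W_F\subseteq\calD(X)$ in all
other cases.
\begin{itemize}
\item[\textup{(a)}] Type III with $m=1$, and $F\not\subseteq E$.
\item[\textup{(b)}] Type III with $m\geq2$, and some $\mu_{\sigma,\tau}$ is odd.
\item[\textup{(c)}] Type IV with $d=m=1$, and $F\not\subseteq E_0$.
\item[\textup{(d)}] Type IV with $dm\geq2$, and $\theta\neq0$.
\end{itemize}
In particular, when the Weil classes are Hodge classes, the non-zero ones are
exceptional in these cases and in no others.

In type III, the number $q=2m[E:\Q]/[F:\Q]$ equals $\sum_\tau\mu_{\sigma,\tau}$
for every $\sigma$. If $q$ is odd, then some $\mu_{\sigma,\tau}$ is odd; the
converse holds if $E\subseteq F$.}

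\Proof By Lemmas \ref{key} and \ref{pairings}, we have $W_F\cap\calD(X)=0$ if
the type is III and some $\mu_{\sigma,\tau}$ is odd, or if the type is IV and
some $\mu_{\sigma,\tau}$ differs from $\mu_{\sigma,\bar\tau}$. Otherwise
$W_F\subseteq\calD(X)$. This settles types I and II, and type III with $m\geq2$.

In type III with $m=1$ we have $n=2$, and an idempotent $2\times2$ matrix has
even rank if and only if it is scalar. So all $\mu_{\sigma,\tau}$ are even if
and only if all $p_\sigma$ are central in $A_\C$, that is, $F\subseteq E$.

In type IV with $d=m=1$ we have $F\subseteq A=E$, and $\mu_{\sigma,\tau}$ is $1$
if $\tau|_F=\sigma$ and $0$ otherwise. So the equalities
$\mu_{\sigma,\tau}=\mu_{\sigma,\bar\tau}$ all hold if and only if
$\tau|_F=\bar\tau|_F$ for all $\tau$, that is, $F\subseteq E_0$.

In type IV in general, $E_-$ consists of the elements $\beta-\bar\beta$ with
$\beta\in E$. Taking the trace of such an element on $H_\sigma$, we get from
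(\ref{eq:H})
$$\sigma\big(\theta(\beta-\bar\beta)\big)
=k\sum_\tau(\mu_{\sigma,\tau}-\mu_{\sigma,\bar\tau})\,\tau(\beta).$$
The embeddings $\tau$ are linearly independent over $\C$. Hence $\theta=0$ if
and only if $\mu_{\sigma,\tau}=\mu_{\sigma,\bar\tau}$ for all $\sigma$ and
$\tau$.

Finally, (\ref{eq:H}) gives $\sum_\tau\mu_{\sigma,\tau}=r/k=n[E:\Q]/[F:\Q]$,
which is $q$ in type III. If $E\subseteq F$, then $E$ acts on $U_{\sigma,\tau}$
both by $\sigma$ and by $\tau$, so only the term with $\tau=\sigma|_E$ is
non-zero. \Qed

\named{Remark}%
In cases (a) and (c), the statement in \cite{MZ} has the symbol $\subsetneq$,
but its proof shows that $\not\subseteq$ is meant. Exceptional classes in type
III go back to Murty \cite{Murty}.

Condition (b) can be tested over $E$. Write $F=\Q(f)$, and let $P\in E[T]$ be
the reduced characteristic polynomial of $f\in A$. Then
$\tau(P)=\prod_\sigma(T-\sigma(f))^{\mu_{\sigma,\tau}}$, so some
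$\mu_{\sigma,\tau}$ is odd if and only if $P$ is not a square in $E[T]$. In
place of this, \cite{MZ} has the condition that $q$ be odd. The two conditions
are not equivalent, as we now show.

\named{Example}\label{example}%
Let $E$ be a real quadratic field, and let $D$ be the quaternion algebra over
$E$ with $i^2=j^2=-1$ and $ij=-ji$. A totally definite quaternion algebra over a
totally real field of degree $e$ is the endomorphism algebra of a complex
abelian variety of dimension $2eh$, for every $h\geq3$ \cite[Thm.~5]{Shim}. So
there is a simple $Y$ of dimension $12$ with $\Eo(Y)=D$. Take $X=Y^3$, with
$F=\Q(i)$ acting diagonally.

The element $j$ interchanges the two eigenspaces of $i$ in the tangent space, so
$W_F$ consists of Hodge classes by Criterion~\ref{hodge}. In each factor
$\Matr_2(\C)$ of $D\otimes\C$, the element $i$ has the two eigenvalues
$\pm\sqrt{-1}$. Hence all four numbers $\mu_{\sigma,\tau}$ are equal to $3$. The
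non-zero Weil classes are therefore exceptional, although $q=6$ is even.

This can also be checked by the method of \cite{MZ}. By Table~2 there, the group
fixing the divisor classes becomes $\mathrm{O}_6\times\mathrm{O}_6$ over $\C$,
and $(g_1,g_2)$ acts on each $L_\sigma$ by $(\det g_1)^3(\det g_2)^3$. If $g_1$
is a reflection and $g_2=1$, this element fixes $\calD(X)$ and acts as $-1$ on
$W_F$. The sign $(-1)^q$ found at the end of the proof of
\cite[Criterion~13]{MZ} is that of an element with determinant $-1$ in
\textsl{every} factor; the other non-trivial components must be tested too.

\numb
The answer to Q2 carries over to Tate classes in the way explained in
\cite[\S16]{MZ}. Suppose $X$ has a model over a number field, large enough for
all endomorphisms and divisor classes to be defined over it. Identify the
$\ell$-adic cohomology with $\HH^*(X,\Q)\otimes\Q_\ell$, ignoring Tate twists.
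The $\ell$-adic Weil classes then form the space $W_F\otimes\Q_\ell$. By
Faltings \cite{Falt}, the Tate classes of degree $2$ are spanned by divisor
classes, so they generate $\calD(X)\otimes\Q_\ell$. The intersection of these
two spaces is $(W_F\cap\calD(X))\otimes\Q_\ell$, and so Criterion~\ref{main}
holds for them with the same list of cases.

\begin{thebibliography}{99}

\bibitem{Del} P.~Deligne, \textsl{Hodge cycles on abelian varieties} (notes by
J.S.~Milne), in: Lecture Notes in Math.\ 900, Springer, 1982, 9--100.

\bibitem{Falt} G.~Faltings, \textsl{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent.\ Math.\ 73 (1983), 349--366.

\bibitem{vG} B.~van Geemen, \textsl{Weil classes and decomposable abelian
fourfolds}, SIGMA 18 (2022), 097; arXiv:2108.02087.

\bibitem{vGV} B.~van Geemen and A.~Verra, \textsl{Quaternionic Pryms and Hodge
classes}, Topology 42 (2003), 35--53; arXiv:math/0103111.

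\bibitem{Haz} F.~Hazama, \textsl{Algebraic cycles on certain abelian varieties
and powers of special surfaces}, J.~Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ 31
(1984), 487--520.

\bibitem{Milne} J.S.~Milne, \textsl{Lefschetz classes on abelian varieties},
Duke Math.~J.\ 96 (1999), 639--675.

\bibitem{MZ} B.J.J.~Moonen and Yu.G.~Zarhin, \textsl{Weil classes on abelian
varieties}, J.~reine angew.\ Math.\ 496 (1998), 83--92; arXiv:alg-geom/9612017.

\bibitem{Mum} D.~Mumford, \textsl{Abelian varieties}, 2nd ed., Oxford University
Press, 1974.

\bibitem{Murty} V.K.~Murty, \textsl{Exceptional Hodge classes on certain abelian
varieties}, Math.\ Ann.\ 268 (1984), 197--206.

\bibitem{Pohl} H.~Pohlmann, \textsl{Algebraic cycles on abelian varieties of
complex multiplication type}, Ann.\ of Math.\ 88 (1968), 161--180.

\bibitem{Shim} G.~Shimura, \textsl{On analytic families of polarized abelian
varieties and automorphic functions}, Ann.\ of Math.\ 78 (1963), 149--192.

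\bibitem{Weil} A.~Weil, \textsl{Abelian varieties and the Hodge ring} (1977),
in: Collected Papers, Vol.~III, Springer, 421--429.

\end{thebibliography}
\end{document}
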